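\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\numberwithin{equation}{section}

\def\H{\mathbb{H}}
\def\G{\mathbb{G}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\Q{\mathcal{Q}}
\def\C{\mathcal{C}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}{\Large\sc
Failure of Caffarelli's regularity theorems for the horizontal
Monge-Amp\`ere equation in Carnot groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent By two theorems of Caffarelli, a convex function that vanishes on the boundary of a bounded convex domain, and whose Hessian determinant lies between two positive constants, is strictly convex and of class $C^{1,\alpha}$. We show that both theorems are false for $H$-convex functions on Carnot groups. Horizontal differentiability fails in every non-abelian Carnot group of rank at least three that is not of the form $\H^n\times\R^k$. In the free groups of rank and step at least three it fails even on a Euclidean ball. Strict convexity fails in every non-abelian Carnot group of rank at least five, and in particular in the Heisenberg groups $\H^n$, $n\geq 3$.
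\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $\Omega\subset\R^m$ be a bounded convex domain and let $u\in C(\overline\Omega)$ be a convex viscosity solution of
$$0<\lambda\leq\det D^2u\leq\Lambda\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.$$
Caffarelli proved that $u$ is strictly convex \cite{Caf-loc} and belongs to $C^{1,\alpha}_{\rm loc}(\Omega)$ \cite{Caf-reg}. Neither smoothness of $\Omega$ nor smallness of $\Lambda/\lambda$ is required. The proofs combine the affine invariance of the equation with Aleksandrov's maximum principle, and the regularity theory of the Monge-Amp\`ere equation is built on these results, see \cite{Gu}. Some boundary condition is necessary: the singular solutions of Pogorelov \cite{Pog} and Caffarelli \cite{Caf-deg} are affine on segments that cross the whole domain. What cannot happen is that such a segment stops at an interior point.

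Convexity along the horizontal lines of a Carnot group, or {\it $H$-convexity}, was introduced by Danielli, Garofalo and Nhieu \cite{DGN} and by Lu, Manfredi and Stroffolini \cite{LMS}. The corresponding problem is
\begin{equation}\label{P}
0<\lambda\leq\det[{\rm Hess}_H(u)]^*\leq\Lambda\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $[{\rm Hess}_H(u)]^*$ is the symmetrized horizontal Hessian. Several ingredients of the Euclidean theory have been transferred to this setting. Guti\'errez and Montanari \cite{GM} and Garofalo and Tournier \cite{GT} obtained comparison and maximum principles of integral type. Bardi and Mannucci \cite{BM} treated the Dirichlet problem for viscosity solutions. Capogna and Maldonado \cite{CM} derived the H\"older continuity of the horizontal gradient from an engulfing property of sections, which was studied further by Calogero and Pini \cite{CP}. Balogh, Calogero and Krist\'aly \cite{BCK} proved a sharp Aleksandrov-type estimate in the Heisenberg groups $\H^n$, and proposed an interior $\Gamma^{1+\alpha}$ and $W^{2,p}$ theory modelled on Caffarelli's as the next goal. Here $\Gamma^{1+\alpha}$ is the class of functions with H\"older continuous horizontal gradient.

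The basic question in this program is whether Caffarelli's two theorems hold for \eqref{P}.

\subsection{Statements of main results}

We show that they do not. We identify a Carnot group $\G$ with its Lie algebra $V_1\oplus V_2\oplus\cdots$ by the exponential map, and the {\it rank} of $\G$ is $m=\dim V_1$. A {\it solution of} \eqref{P} is an $H$-convex function $u\in C(\overline\Omega)$ that vanishes on $\partial\Omega$ and satisfies both inequalities in the viscosity sense, for some constants $0<\lambda\leq\Lambda<\infty$.

\begin{theorem}[Failure of differentiability]\label{thm-corner}
Let $\G$ be a non-abelian Carnot group of rank at least three that is not isomorphic to $\H^n\times\R^k$ for any $n\geq1$, $k\geq0$. Then there are a bounded, convex and $H$-convex domain $\Omega\subset\G$, a solution $u$ of \eqref{P}, an open horizontal segment $I\subset\Omega$ and a vector $Y\in V_1$ such that
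\begin{equation}\label{corner}
\liminf_{\tau\to0}\frac{u(\xi\circ\exp\tau Y)-u(\xi)}{|\tau|}>0,\qquad\forall\xi\in I.
\end{equation}
In particular, $u$ is not horizontally differentiable at any point of $I$.
\end{theorem}

The theorem covers every group with $\dim V_2\geq2$. Examples are all groups of Heisenberg type other than $\H^n$, the product $\H^1\times\H^1$, and the non-abelian free groups of rank at least three.

In the Heisenberg groups of dimension at least seven, the first of Caffarelli's theorems is already false.

\begin{theorem}[Failure of strict convexity]\label{thm-flat}
Let $\G$ be a non-abelian Carnot group of rank at least five, for instance $\G=\H^n$ with $n\geq3$. Then there are a bounded, convex and $H$-convex domain $\Omega\subset\G$ and a solution $u$ of \eqref{P} that is affine on a horizontal segment joining an interior point to $\partial\Omega$.
\end{theorem}

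At the points of this segment there are horizontal sections of arbitrarily small height that reach $\partial\Omega$. Hence the localization on which the Euclidean proofs rest is not available in these groups.

The domains in Theorems \ref{thm-corner} and \ref{thm-flat} are smooth except at two conical points, and the segment ends at one of them. The next result shows that singularities also occur for smooth domains, along segments that stay away from the boundary.

\begin{theorem}[Singular solutions on a ball]\label{thm-ball}
Let $\G$ be a free Carnot group of rank at least three and step at least three, and let $\Omega$ be a sufficiently small Euclidean ball centered at the origin. Then there is a solution $u$ of \eqref{P} that is constant on an open horizontal segment $I$ with $\overline I\subset\Omega$ and satisfies \eqref{corner} for some $Y\in V_1$.
\end{theorem}

The proofs follow a common plan. We construct a subsolution that vanishes on a horizontal ray and is touched from above, at the vertex of the ray, by a supersolution. Perron's method then gives a solution between the two. In $\R^m$ no such pair exists: the sublevel sets of a nonnegative convex function that vanishes on a ray can only widen along it, and their volume becomes too large. We find two ways in which the sublevel sets of an $H$-convex function can become {\it narrower} along a ray. In Theorems \ref{thm-corner} and \ref{thm-ball} this happens in the directions that do not commute with the ray. In Theorem \ref{thm-flat} we add a quartic polynomial, which turns convexity in one direction into a differential inequality for the heat operator, and we use that points are polar for that operator.

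Some devices are borrowed from the Euclidean and complex theories. The profiles near the ray are modelled on the examples in \cite{Pog,Caf-deg}, and anisotropically homogeneous functions with bounded determinant go back to Wang \cite{Wang}. The dyadic patching in Section \ref{sect-5} adapts a construction of plurisubharmonic functions due to Catlin \cite{Catlin}.

Several cases are left open. We do not decide whether solutions of \eqref{P} are differentiable in $\H^n$, nor whether they are strictly $H$-convex in $\H^2$, and groups of rank two are not treated. The ratio $\Lambda/\lambda$ in our examples is not claimed to be close to one, so the examples say nothing about continuous right-hand sides.

Section \ref{sect-2} fixes the notation. Section \ref{sect-3} reduces the theorems to the construction of barriers. Theorems \ref{thm-corner} and \ref{thm-ball} are proved in Section \ref{sect-4}, and Theorem \ref{thm-flat} in Section \ref{sect-5}. The Appendix contains a lemma on the heat operator.

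\section{Preliminaries}\label{sect-2}

We write $z\in V_1$ for the first-layer component of $\xi\in\G$ and $|\xi|$ for a Euclidean norm. The letters $c,C$ denote positive constants that may change from line to line, and $x_\pm=\max\{\pm x,0\}$.

A {\it horizontal line} is a curve $\tau\mapsto\xi\circ\exp(\tau\dot z)$ with $\dot z\in V_1$. {\it Dots always denote derivatives along horizontal lines.} Thus, for $\varphi\in C^2$, at each point $\dot\varphi$ is a linear form in $\dot z$, and
$$\ddot\varphi=\langle[{\rm Hess}_H(\varphi)]^*\dot z,\dot z\rangle$$
is a quadratic form in $\dot z$. We denote its determinant by $\M\varphi$. A change of basis in $V_1$ multiplies $\M$ by a positive constant, so we may choose the basis freely. For non-smooth functions, lower bounds on $\ddot u$ are meant in the sense of distributions on every horizontal line.

A continuous function on an open set is {\it $H$-convex} if it is convex on every horizontal segment contained in that set. A smooth function $\ell$ is {\it $H$-affine} if $\ddot\ell=0$. We shall use that a uniformly bounded family of continuous $H$-convex functions is locally equi-Lipschitz for the Carnot-Carath\'eodory distance, see \cite{DGN,Magnani}.

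A continuous $H$-convex function $u$ is a {\it subsolution} if there is $\lambda>0$ such that $\M\varphi(\xi)\geq\lambda$ whenever $\varphi\in C^2$ touches $u$ from above at $\xi$. A continuous function $u$ is a {\it supersolution} if there is $\Lambda<\infty$ such that $\M\varphi(\xi)\leq\Lambda$ whenever $\varphi\in C^2$ touches $u$ from below at $\xi$ and $\ddot\varphi$ is positive definite at $\xi$. These are the usual viscosity interpretations of the two inequalities in \eqref{P}, cf. \cite{BM,CIL}. The maximum of two subsolutions is a subsolution, and the minimum of two supersolutions is a supersolution. Both classes are preserved by adding an $H$-affine function. In particular, if $u$ is a subsolution and $\ell$ is $H$-affine, then $u+|\ell|$ is a subsolution.

We need two sources of functions on $\G$. First, a linear functional on $V_2$ defines a linear coordinate $t$ on $\G$ and, composed with the bracket, a skew form $\omega$ on $V_1$. By the Baker-Campbell-Hausdorff formula,
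\begin{equation}\label{tdot}
\dot t=\tfrac12\,\omega(z,\dot z),\qquad\ddot t=0.
\end{equation}
Since $[V_1,V_1]=V_2$, independent functionals give independent forms. Second, suppose that the Lie algebra of $\G$ is mapped homomorphically onto an algebra of complete vector fields that span $\R^N$ at every point. Then $\G$ acts on $\R^N$ from the right. The orbit map of the origin is a submersion $\G\to\R^N$ that carries each left-invariant field to its image, and we use it to regard the coordinates of $\R^N$ as functions on $\G$.

\section{Solutions between two barriers}\label{sect-3}

\subsection{Perron's method}

\begin{proposition}\label{perron}
Let $\Omega\subset\G$ be open and bounded. Let $u_-\in C(\overline\Omega)$ be a subsolution with $u_-\leq0$ in $\Omega$ and $u_-=0$ on $\partial\Omega$, and let $u_+\geq u_-$ be a supersolution in $\Omega$. Then there is a solution $u$ of \eqref{P} with $u_-\leq u\leq u_+$.
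\end{proposition}

{\it Proof.} Let $\lambda$ and $\Lambda$ be the constants of $u_-$ and $u_+$; we may assume that $\Lambda\geq\lambda$. Put $\psi=\min\{u_+,0\}$, which is a supersolution with constant $\Lambda$. Let $u$ be the supremum of all subsolutions with constant $\lambda$ that lie between $u_-$ and $\psi$. This family is locally equicontinuous, so $u$ is continuous and $H$-convex. It is a subsolution with constant $\lambda$ by the stability of subsolutions under suprema \cite[Lemma 4.2]{CIL}. Since $u_-\leq u\leq0$, it extends continuously by zero to $\partial\Omega$.

Suppose that $\varphi\in C^2$ touches $u$ from below at $\xi_0$, with $\ddot\varphi$ positive definite and $\M\varphi>\Lambda$ at $\xi_0$. Then $u(\xi_0)<\psi(\xi_0)$, since otherwise $\varphi$ would touch $\psi$ from below. Choose $\gamma>0$ small, then $r>0$ small, and then $0<\eps<\gamma r^2/4$. On $\{|\xi-\xi_0|<r\}$ the function
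$$\tilde\varphi=\varphi+\eps-\gamma|\xi-\xi_0|^2$$
is $H$-convex, lies below $\psi$, and satisfies $\M\tilde\varphi>\lambda$. It is smaller than $u$ where $|\xi-\xi_0|\geq r/2$. Replacing $u$ by $\max\{u,\tilde\varphi\}$ on this ball, we get a member of the family that exceeds $u$ at $\xi_0$, a contradiction. \hfill$\square$\\

Now fix a nonzero $X\in V_1$ and a linear function $x$ of $z$ with $x(X)=1$. Write $\xi=xX+\xi_\perp$, and choose the Euclidean norm so that $|\xi|^2=x^2+|\xi_\perp|^2$. We call $\{\xi_\perp=0\}$ the {\it axis}. It is a horizontal line.

\begin{proposition}\label{criterion}
Let $V,\Phi,N$ be continuous functions on a neighborhood of $0\in\G$ that vanish at $0$. Assume that
\begin{itemize}
\item[{\rm(i)}] $V$ is a subsolution, and $V=0$ on the part $x\geq0$ of the axis;
\item[{\rm(ii)}] $V\leq C(|\xi_\perp|+x_-^2)$ and $V\leq\Phi+CN$;
\item[{\rm(iii)}] $N>0$ away from $0$, and $\Phi+KN$ is a supersolution for every $K>0$.
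\end{itemize}
Then, for small $\delta>0$, the domain
$$\Omega=\{\xi:\ |\xi|^2+|\xi_\perp|<\delta^2\}$$
is convex and $H$-convex, and there is a solution $u$ of \eqref{P} such that $u\geq V+x-\delta$ in $\Omega$ and $u=x-\delta$ on the segment $\{xX:0\leq x\leq\delta\}$.
\end{proposition}

{\it Proof.} The convex function $\rho=|\xi|^2+|\xi_\perp|-\delta^2$ is the supremum, over unit vectors $\nu$, of the polynomials $\rho_\nu=|\xi|^2+\nu\cdot\xi_\perp-\delta^2$. At the origin $\ddot\rho_\nu=2|\dot z|^2$. Hence $\ddot\rho\geq|\dot z|^2$ on a fixed neighborhood of the origin, and $\rho$ is a subsolution there. For small $\delta$ this neighborhood contains every horizontal segment with endpoints in $\Omega=\{\rho<0\}$, so $\Omega$ is $H$-convex.

On $\overline\Omega$ we have $|\xi_\perp|\leq\delta^2-x^2\leq2\delta(\delta-x)$ and $x_-^2\leq\delta(\delta-x)$. By (ii), $V+x-\delta\leq0$ on $\overline\Omega$ if $\delta$ is small. Therefore
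$$u_-=\max\{V+x-\delta,\ 2\rho/\delta\}$$
is a nonpositive subsolution that vanishes on $\partial\Omega$. Since $2\rho(0)/\delta=-2\delta$, it equals $V+x-\delta$ near the origin. By (ii) and (iii), the supersolution $u_+=\Phi+KN+x-\delta$ lies above $u_-$ if $K$ is large.

Let $u$ be given by Proposition \ref{perron}. Then $u(0)=-\delta$ and $u(\delta X)=0$, so $u\leq x-\delta$ on the segment by convexity. The opposite inequality follows from $u\geq u_-$ and (i). \hfill$\square$

\subsection{Anisotropic upper barriers}

The functions $N$ will have the following form. Let $\theta_1,\dots,\theta_m$ be smooth functions of $z$ that are coordinates near $z=0$. Let $a_1,\dots,a_m$ be positive rational numbers with
\begin{equation}\label{balance}
a_1+\dots+a_m=\frac m2,
\end{equation}
and put $\Q_h=\sum_ih^{-2a_i}\dot\theta_i^2$ for $h>0$. By \eqref{balance}, the determinant of $h\Q_h$ does not depend on $h$.

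Let $f_1,\dots,f_J$ be smooth functions that vanish at $0$, to which we assign positive rational {\it weights} $c_1,\dots,c_J$. {\it We always include in this list a full system of linear coordinates of $\G$, each with the weight $\min_ia_i$.} Choose $L$ such that all $L/c_j$ are even positive integers, and set
\begin{equation}\label{gauge}
N=\Big(\sum_jf_j^{L/c_j}\Big)^{1/L}.
\end{equation}
Then $N$ is positive and smooth away from $0$, and $|f_j|\leq N^{c_j}$.

\begin{lemma}\label{lem-gauge}
Let $\Phi$ be smooth. Suppose that on a punctured neighborhood of $0$, with $h=N(\xi)$,
\begin{equation}\label{weights}
\dot f_j^2\leq Ch^{2c_j}\Q_h,\qquad|\ddot f_j|\leq Ch^{c_j}\Q_h,\qquad\ddot\Phi\leq Ch\Q_h.
\end{equation}
Suppose also that either $N\leq C|z|^2$ on $V_1$, or $\Phi=0$ and $N=o(x^2)$ on the axis. Then condition {\rm(iii)} of Proposition {\rm\ref{criterion}} holds near $0$.
\end{lemma}

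The linear coordinates added to the list satisfy \eqref{weights} automatically, because $|\dot z|^2\leq Ch^{2\min a_i}\Q_h$ for $h\leq1$.\\

{\it Proof.} As a function of $(f_1,\dots,f_J)$, $N$ is weighted homogeneous. Hence $|\partial_jN|\leq Ch^{1-c_j}$ and $|\partial_i\partial_jN|\leq Ch^{1-c_i-c_j}$. The chain rule and \eqref{weights} give $\ddot\Phi+K\ddot N\leq C(1+K)h\Q_h$. If $\varphi$ touches $\Phi+KN$ from below at $\xi\neq0$ and $\ddot\varphi$ is positive definite, it follows that $\M\varphi\leq C(1+K)^m$. If $\varphi$ touches from below at $0$, then $\ddot\varphi\leq C(1+K)|\dot z|^2$ under the first alternative, while under the second $\ddot\varphi$ is not positive definite. \hfill$\square$

\section{Failure of differentiability}\label{sect-4}

\subsection{Two models}\label{sect-41}

Let $\G$ be as in Theorem \ref{thm-corner}. A group of step two with $\dim V_2=1$ is of the form $\H^n\times\R^k$, so there are two cases. In each we choose linear coordinates $z=(x,\zeta)\in\R\times\R^{m-1}$, a map $p$ and an $H$-affine function $\ell$. The vector $X$ has coordinates $(1,0)$.

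\medskip
{\bf Case A.} $\dim V_2\geq2$. Take $t=(t_1,t_2)$ and $\omega=(\omega_1,\omega_2)$ as in \eqref{tdot}, with $\omega_1,\omega_2$ independent. We claim that, for some $X\in V_1$, the linear forms $A_jX=\omega_j(X,\cdot)$, $j=1,2$, are independent. Otherwise $A_2X=\mu(X)A_1X$ whenever $A_1X\neq0$, and polarizing $A_1X\wedge A_2X=0$ gives
$$(\mu(X')-\mu(X))\,A_1X\wedge A_1X'=0.$$
Since $A_1$ has rank at least two, $\mu$ is constant. Then $\omega_2=\mu\omega_1$, a contradiction.

Put $y_j=\omega_j(X,\cdot)$. These forms vanish on $X$, so they can be completed to coordinates $(x,\zeta)$ with $\zeta=(y,w)\in\R^2\times\R^{m-3}$. For $p=t+xy/2\in\R^2$, formula \eqref{tdot} gives
\begin{equation}\label{modelA}
\dot p=x\dot y+E,\qquad\ddot p=\dot x\dot y,\qquad\text{where }E=\tfrac12\,\omega(\zeta,\dot\zeta).
\end{equation}
We give $x$ and $\zeta$ the degree $1$ and $p$ the degree $2$, and we set
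$$d=2,\qquad Z=|\zeta|^2,\qquad\ell=t_1.$$
On the axis, $\dot\ell=x\dot y_1/2$.

\medskip
{\bf Case B.} $\dim V_2=1$ and $V_3\neq0$. Write $[e,e']=\omega(e,e')T$ for $e,e'\in V_1$. Choose a nonzero functional $\beta$ on $V_3$, and let $x(e)=\beta([e,T])$. This linear form is nonzero, and the Jacobi identity says that $x\wedge\omega=0$. Hence $\omega=x\wedge y$ for some linear form $y$. Complete $x,y$ to coordinates $(x,\zeta)$ with $\zeta=(y,w,w')\in\R\times\R\times\R^{m-3}$. The quotient of the Lie algebra by $\ker\beta\oplus V_4\oplus\cdots$ is represented by sending the dual basis of $V_1$ to
$$\partial_x,\qquad\partial_y+x\partial_t+x^2\partial_p,\qquad\partial_w,\qquad\partial_{w'_i}.$$
We obtain real functions $t,p$ on $\G$ with
\begin{equation}\label{modelB}
\dot t=x\dot y,\qquad\dot p=x^2\dot y,\qquad\ddot p=2x\dot x\dot y.
\end{equation}
We give $x,y,w,w',t,p$ the degrees $1,2,3,2,3,4$ respectively, and we set
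$$d=4,\qquad Z=y^2+|w|^{4/3}+|w'|^2,\qquad\ell=3p-2xt.$$
Then $\dot\ell=x^2\dot y-2t\dot x$ and $\ddot\ell=0$.

\medskip
In both cases $\zeta,t,p,\ell$ vanish on the axis, and $(x,\zeta,p)$ is a submersion from $\G$ onto a Euclidean space $M$. Derivatives along horizontal lines of functions on $M$ are computed from \eqref{modelA} or \eqref{modelB}. The degrees define dilations of $M$ that preserve these rules. The degrees of the $m$ coordinates $(x,\zeta)$ add up to $md/2$. Consequently, {\it if $v$ is homogeneous of degree $d$, then $\M v$ is invariant under the dilations.} We call
$$\mathcal R=\{x\geq0,\ \zeta=0,\ p=0\}\subset M$$
the {\it ray}.

\subsection{A homogeneous subsolution that vanishes on the ray}

Let $S=S(\zeta,p)$ be the sum of those powers of the coordinates of $(\zeta,p)$ that have degree $24$. All these powers are even. For $\eta>0$ consider the cone $\C_\eta=\{x>0,\ S<\eta x^{24}\}$. On $\{x>0\}$ we define a $C^1$ function $v\geq0$, homogeneous of degree $d$, as follows:
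\begin{align*}
&\text{Case A:}& v&=F+x^{-2/5}|\zeta|^{12/5},& F&=\big(x^{-4/5}|p|^2+|\zeta|^{16/5}\big)^{5/8};\\
&\text{Case B:}& v&=G_1+G_2,& G_1&=x^{-1}|p|^{5/4},\quad G_2=x^{-1/5}|w|^{7/5}.
\end{align*}

\begin{lemma}\label{lem-local}
If $\eta$ is small, the following estimates hold on $\C_\eta\cap\{x=1\}$. In Case {\rm A}, off the ray,
\begin{equation}\label{localA}
\ddot v+C|\dot\zeta|^2\geq c\big(F^{6/5}\dot x^2+F^{-3/5}|\dot p|^2+|\dot w|^2\big).
\end{equation}
In Case {\rm B}, where $p\neq0$ and $w\neq0$,
\begin{equation}\label{localB}
\ddot v+C|\dot\zeta|^2\geq c\big(v\,\dot x^2+G_1^{-3/5}\dot y^2+G_2^{-3/7}\dot w^2+|\dot w'|^2\big).
\end{equation}
The determinants of the forms on the right are bounded below by a positive constant.
\end{lemma}

{\it Proof.} We take $\eta$ so small that $v\leq1$ on $\C_\eta\cap\{x=1\}$.

{\bf Case A.} The function $v$ is $C^2$ off the ray, so by continuity we may assume that $p\neq0$ and $\zeta\neq0$. Let $G=x^{-1/2}|p|^{5/4}$. At $x=1$ we have $\ddot p=\dot x(\dot p-E)$. The two terms of $\ddot G$ that contain $(p\cdot\dot p)\dot x$ therefore cancel, and
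$$\ddot G=|p|^{-3/4}\Big[\frac34|p|^2\dot x^2+\frac54\Big(|\dot p|^2-\frac34\,\frac{(p\cdot\dot p)^2}{|p|^2}\Big)-\frac54(p\cdot E)\dot x\Big].$$
Now $F$ is the $\ell^{8/5}$ norm of the pair $(G,|\zeta|^2)$. This norm is convex and increasing in each entry, and $|\zeta|^2$ is convex along horizontal lines. Hence
$$\ddot F\geq(G/F)^{3/5}\ddot G\geq F^{-3/5}\Big[\frac14|p|^2\dot x^2+\frac14|\dot p|^2-|E|^2\Big].$$
Since $|\zeta|^2\leq F\leq1$, we have $F^{-3/5}|E|^2\leq C|\dot\zeta|^2$. By the Cauchy-Schwarz inequality, the second derivative of $x^{-2/5}|\zeta|^{12/5}$ is at least $\frac12|\zeta|^{12/5}\dot x^2-C|\dot\zeta|^2$. Finally, $F^{8/5}=|p|^2+|\zeta|^{16/5}$ and $F\leq1$ imply that
\begin{equation}\label{dichotomy}
F^{-3/5}|p|^2+|\zeta|^{12/5}\geq cF^{6/5}.
\end{equation}
This proves \eqref{localA}. The powers of $F$ cancel in the determinant, and for small $\eta$ the map $\dot\zeta\mapsto(\dot p,\dot w)=(\dot y+E,\dot w)$ is close to the identity.

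{\bf Case B.} At $x=1$, by \eqref{modelB},
\begin{align*}
\ddot G_1&=2|p|^{5/4}\dot x^2+\frac5{16}|p|^{-3/4}\dot y^2,\\
\ddot G_2&=\frac1{25}|w|^{-3/5}\big(6w^2\dot x^2-14w\dot x\dot w+14\dot w^2\big)\geq c\big(|w|^{7/5}\dot x^2+|w|^{-3/5}\dot w^2\big).
\end{align*}
This gives \eqref{localB}. Moreover, $vG_1^{-3/5}G_2^{-3/7}\geq v^{-1/35}\geq1$. \hfill$\square$

\begin{proposition}\label{prop-homog}
There is a continuous function $V_0\geq0$ on $M$, homogeneous of degree $d$, that is a subsolution on $\G$ and satisfies
\begin{equation}\label{growth}
V_0\leq C\big(Z+|p|+x_-^d\big).
\end{equation}
In Case {\rm A}, $V_0$ is $C^2$ off the ray.
\end{proposition}

{\it Proof.} The proof has three steps.

{\bf Step 1.} We construct a function that is uniformly $H$-convex away from the ray. Let
$$f=(x^{24}+S)^{1/24}-x,\qquad B=f^d.$$
These functions are smooth on $M\setminus\{0\}$. Off the ray we have $f>0$, $f_x<0$ and $f_{xx}\geq0$. Hence $B_{xx}\geq d(d-1)f^{d-2}f_x^2>0$ there.

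Near a nonzero point of the ray we can write $f=Sg$, where $g$ is smooth, $g>0$ and $g_x<0$. So $B_{xx}\geq cS^d$ near such a point. The coefficient of $\dot x^2$ in $\ddot B$ is $B_{xx}$. The coefficients of the products $\dot x\dot\zeta_i$ involve only $B_{x\zeta}$, $B_{xp}$ and $B_p$, and are therefore $O(S^{d-1})$. As $d\geq2$, their squares are at most $CB_{xx}$.

It follows that $\ddot B\geq\frac12B_{xx}\dot x^2-C|\dot\zeta|^2$ on the shell $\mathcal S=\{\frac12<x^{24}+S<2\}$. Also $\ddot Z\geq c|\dot\zeta|^2$ on $\mathcal S$. Thus, for large $C_0$, the function $B^*=B+C_0Z$ satisfies
\begin{equation}\label{Bstar}
\ddot B^*\geq\tfrac12B_{xx}\dot x^2+|\dot\zeta|^2\qquad\text{on }\mathcal S.
\end{equation}

{\bf Step 2.} Fix $\eta<1$ as in Lemma \ref{lem-local}. Let $\chi\geq0$ be smooth on $M\setminus\{0\}$ and homogeneous of degree $0$, with $\chi=1$ on $\C_{\eta/2}$ and $\chi=0$ outside $\C_{3\eta/4}$. Define
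$$V_0=\chi v+C_1B^*,$$
where $C_1$ is large. On $\C_\eta$ we have $v\leq C(Z+|p|)$, as one checks at $x=1$. Moreover, $f\leq S^{1/24}+2x_-$ and $S^{d/24}\leq C(Z+|p|)$. This gives \eqref{growth}.

On a horizontal line, a polynomial in the coordinates of $M$ vanishes either identically or at finitely many points. Since $v$ is $C^1$, Lemma \ref{lem-local} and homogeneity give $\ddot v\geq-C|\dot\zeta|^2$ locally in $\C_\eta$, first on generic lines and then, by continuity, on all lines. So the second derivative of $\chi v$ is at least $-C|\dot z|^2$ on $\mathcal S$.

By \eqref{Bstar}, we can choose $C_1$ so that both of the following hold:
\begin{itemize}
\item $\ddot V_0\geq|\dot z|^2$ near the compact set $\{x^{24}+S=1\}\setminus\C_{\eta/2}$;
\item $V_0$ is $H$-convex in $\C_{\eta/2}$, and on $\C_{\eta/2}\cap\{x=1\}$ the form $\ddot V_0$ dominates the right-hand side of \eqref{localA}, respectively \eqref{localB}.
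\end{itemize}
By homogeneity, $V_0$ is $H$-convex away from the origin of $M$. By continuity it is $H$-convex everywhere.

{\bf Step 3.} By Step 2 and the invariance of $\M$ under dilations, the subsolution inequality holds with a fixed $\lambda>0$, except possibly on the ray and, in Case B, at the points of $\C_{\eta/2}$ where $p=0$ or $w=0$. At such a point we vary only $p$, or only $w$. Then $V_0$ is bounded below by a smooth function plus $c|p|^{5/4}$, or plus $c|w|^{4/3}$, with equality at the point. (At the origin we use $B(0,0,p)\geq c|p|$.) Since $\G\to M$ is a submersion, no $C^2$ function touches $V_0$ from above there. \hfill$\square$\\

{\it Proof of Theorem \ref{thm-corner}.} We apply Proposition \ref{criterion} with
$$V=V_0+|\ell|,\qquad\Phi=0.$$
Condition (i) follows from Proposition \ref{prop-homog}.

To define $N$, let the $\theta_i$ be the coordinates $(x,\zeta)$, and let the list $f_j$ contain the components of $(x,\zeta,t,p)$. The numbers $a_i$ and $c_j$ are the degrees divided by $d$. Then \eqref{balance} holds, and \eqref{weights} follows from \eqref{tdot} and \eqref{modelA}, or from \eqref{modelB}. In Case A we have $N\leq C|z|^2$ on $V_1$, and in Case B we have $N=O(x^4)$ on the axis. So Lemma \ref{lem-gauge} gives (iii).

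The functions $\zeta,p,\ell$ are smooth and vanish on the axis, and $Z+|p|+|x|^d+|\ell|\leq CN$. Hence (ii) follows from \eqref{growth}.

The resulting solution satisfies $u\geq x-\delta+|\ell|$, with equality on $I=\{xX:0<x<\delta\}$. Let $Y$ be the basis vector dual to $y_1$ in Case A and to $y$ in Case B. On the line through a point of $I$ in the direction $Y$, the coordinate $x$ is constant, and $\ell$ equals $x\tau/2$ or $x^2\tau$. This proves \eqref{corner}. \hfill$\square$

\subsection{Singular solutions on a ball}

In step three we can fold the ray onto a bounded segment.\\

{\it Proof of Theorem \ref{thm-ball}.} The vector fields
$$\partial_x,\qquad\partial_{y_j}+x\partial_{t_j}+x^2\partial_{s_j}\quad(j=1,2),\qquad\partial_{w_i}\quad(1\leq i\leq m-3)$$
generate a nilpotent Lie algebra of step three that spans $\R^{m+4}$ at every point. Since $\G$ is free, we can send a basis $X,Y_1,Y_2,\dots$ of $V_1$ to these fields. We obtain functions $x$, $\zeta=(y,w)$, $t$, $s$ on $\G$ with $\dot t=x\dot y$ and $\dot s=x^2\dot y$. Put
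$$k=1-x^2,\qquad p=y-s,\qquad\ell=y_1-3s_1+2xt_1.$$
Then
\begin{equation}\label{fold}
\dot p=k\dot y,\qquad\ddot p=\dot k\dot y,\qquad\dot\ell=k\dot y_1+2t_1\dot x,\qquad\ddot\ell=0.
\end{equation}
Let $V_0$ be the function of Proposition \ref{prop-homog} in Case A with $E=0$, and set $U_0=V_0(k,\zeta,p)$.

{\bf Step 1.} We claim that $U_0$ is a subsolution on every bounded open set. Where $(k,\zeta,p)\in\mathcal R$, no $C^2$ function touches $U_0$ from above; this is seen as before, by varying $s$. Elsewhere $U_0$ is $C^2$. Let $\mathcal H(\dot x,\dot\zeta)$ denote the form $\ddot V_0$ at the point $(k,\zeta,p)$ of $M$. The rules \eqref{fold} are those of \eqref{modelA} with $k$ in place of $x$, except that $\ddot k=-2\dot x^2$. Hence
\begin{equation}\label{U0}
\ddot U_0=\mathcal H(-2x\dot x,\dot\zeta)-2\,(\partial_1V_0)(k,\zeta,p)\,\dot x^2,
\end{equation}
where $\partial_1$ is the derivative in the first variable.

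As a function of its first variable, $V_0$ is convex, strictly so off the ray, and it is bounded at $+\infty$ by \eqref{growth}. So $\partial_1V_0<0$ off the ray, and both terms in \eqref{U0} are nonnegative. Generic horizontal lines avoid $\{\zeta=0\}$, so $U_0$ is $H$-convex.

If $|x|\geq1/2$, the first term in \eqref{U0} has determinant at least $\lambda$. Let $|x|\leq1/2$, so that $k\in[3/4,1]$. Outside $\C_{\eta/2}$ we have $\ddot U_0\geq c|\dot z|^2$ on bounded sets, by compactness. In $\C_{\eta/2}$ we use $\partial_1B\leq0$ and \eqref{dichotomy}. When the first variable equals $1$, they give
$$-\partial_1V_0\geq-\partial_1v=\tfrac12F^{-3/5}|p|^2+\tfrac25|\zeta|^{12/5}\geq cF^{6/5}.$$
Together with \eqref{localA} and homogeneity, this yields
$$\ddot U_0\geq c\big(F^{6/5}\dot x^2+F^{-3/5}|\dot y|^2+|\dot w|^2\big),$$
and the claim follows.

{\bf Step 2.} The function $U=U_0+|\ell|$ is a nonnegative subsolution on bounded sets. It vanishes on the closure of $I=\{xX:|x|<1\}$. By \eqref{fold}, $p$ and $\ell$ vanish together with their horizontal gradients at the endpoints $\xi_\pm=\pm X$. The functions $k$ and $\zeta$ also vanish there. Let $\|\cdot\|$ be a homogeneous norm on $\G$ that is smooth away from $0$. By \eqref{growth} and the stratified Taylor formula,
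\begin{equation}\label{ends}
U(\xi)\leq C\|\xi_\pm^{-1}\circ\xi\|^2\qquad\text{near }\xi_\pm.
\end{equation}
The function $\|\cdot\|^2$ has bounded horizontal Hessian away from $0$, by homogeneity, and it is at most $C|z|^2$ on $V_1$. So its positive multiples are supersolutions.

{\bf Step 3.} Let $\Omega=\{|\xi|<\delta\}$, where $\delta$ is so small that $|\xi|^2$ is a subsolution in $\Omega$. After composing $U$ and $\ell$ with a dilation of $\G$, we may assume that $\overline I\subset\Omega$. Fix $\mu>\max_{\overline\Omega}U$ and put
$$u_-=\max\{U-\mu,\ K(|\xi|^2-\delta^2)\},\qquad u_+=K'\min_\pm\|\xi_\pm^{-1}\circ\xi\|^2-\mu.$$
For large $K$ we have $u_-=U-\mu$ near $\overline I$. By \eqref{ends}, $u_+\geq u_-$ for large $K'$. Proposition \ref{perron} gives a solution $u\geq|\ell|-\mu$ with $u(\xi_\pm)=-\mu$. By convexity, $u=-\mu$ on $I$. Since $Y_1\ell\neq0$ on $I$, relation \eqref{corner} holds with $Y=Y_1$. \hfill$\square$

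\section{Failure of strict convexity}\label{sect-5}

In this section $\G$ is non-abelian and $m\geq5$.

\subsection{A quartic polynomial and the heat operator}

Take $t$ and $\omega\neq0$ as in \eqref{tdot}. By the normal form of skew forms, there are linear coordinates $z=(x,y,r,s,w)\in\R^4\times\R^{m-4}$ such that
$$2\dot t=r\dot s-s\dot r+E,\qquad E=\kappa(x\dot y-y\dot x)+\omega'(w,\dot w),$$
where $\kappa\in\{0,1\}$ and $\omega'$ is skew. Let $X$ be the basis vector dual to $x$. The function $p=2t+rs$ satisfies $\dot p=2r\dot s+E$ and $\ddot p=2\dot r\dot s$. Put
$$\sigma=s+r^2,\qquad\Phi=s^2+\frac43\,rp+\frac23\,r^4.$$
Then $\Phi=0$ on the axis, and a direct computation gives
\begin{equation}\label{Phi}
\ddot\Phi=2\dot\sigma^2+\frac83\,\dot rE,\qquad\ddot\sigma=2\dot r^2.
\end{equation}
For a function $g(r,\sigma)$ we get
\begin{equation}\label{heat}
\ddot g=(g_{rr}+2g_\sigma)\dot r^2+2g_{r\sigma}\dot r\dot\sigma+g_{\sigma\sigma}\dot\sigma^2.
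\end{equation}
Small errors in $\dot\sigma^2$ will be absorbed by $\ddot\Phi$. What matters is therefore the sign of $g_{rr}+2g_\sigma$.

By Lemma \ref{lem-heat} in the Appendix, there is a function $q(r,\sigma)$, smooth and positive on $\R^2\setminus\{0\}$, such that $q(\mu r,\mu^2\sigma)=\mu q(r,\sigma)$ for $\mu>0$, and such that $\phi=\log q$ satisfies $\phi_{rr}+2\phi_\sigma>0$. We set $q(0,0)=0$. By \eqref{heat} and homogeneity,
$$\ddot\phi\geq cq^{-2}\dot r^2-Cq^{-4}\dot\sigma^2,\qquad\dot\phi^2\leq C\big(q^{-2}\dot r^2+q^{-4}\dot\sigma^2\big).$$
Hence, for some $\nu>0$,
\begin{equation}\label{logq}
\ddot\phi\geq\nu\dot\phi^2-Cq^{-4}\dot\sigma^2.
\end{equation}

Fix an integer $A\geq\max\{10,10/\nu\}$ and define
$$b=\frac1{2A},\qquad e=\frac12+\frac{1/2-b}{m-4}.$$
Since $m\geq5$, we have $1/2<e<1$. Moreover,
\begin{equation}\label{sum}
b+\frac9{10}+\frac1{10}+(m-4)e=\frac{m-1}2.
\end{equation}
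Our starting point is the function
$$W=q^{10}+x_+^Aq^5+x_-^{1/b}+|y|^{10/9}+|w|^{1/e}.$$
It is $C^1$ everywhere and $C^2$ on $D=\{y\neq0,\ w\neq0\}$, and it vanishes on the part $x\geq0$ of the axis. The second term makes its sublevel sets narrower as $x$ grows.

\begin{lemma}\label{lem-W}
On $D\cap\{|z|<1\}$ we have $\ddot W\geq c\,\dot W^2/W-Cq\dot\sigma^2$.
\end{lemma}

{\it Proof.} By the Cauchy-Schwarz inequality it suffices to prove the same estimate for each of the five summands at the points where that summand is positive. Indeed, where a summand vanishes in $D$, so do its first and second derivatives. For the last three summands the estimate holds because the exponents exceed $1$. For $q^{10}$ it follows from \eqref{logq}.

For $g=x^Aq^5$, put $\alpha=A\dot x/x$ and $\beta=5\dot\phi$, so that $\dot g/g=\alpha+\beta$. By \eqref{logq}, the inequality $\alpha^2\leq2(\alpha+\beta)^2+2\beta^2$ and the choice of $A$,
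$$\frac{\ddot g}g\geq(\alpha+\beta)^2-\frac{\alpha^2}A+\frac\nu5\beta^2-Cq^{-4}\dot\sigma^2\geq\frac12(\alpha+\beta)^2-Cq^{-4}\dot\sigma^2.$$
This concludes the proof. \hfill$\square$

\subsection{Construction of the subsolution}

\begin{proposition}\label{prop-flat}
There is a continuous function $v$ with $W\leq v\leq CW$ such that $\Phi+v$ is a subsolution near $0$.
\end{proposition}

{\it Proof.} The proof has three steps. All constants are independent of the parameter $h$ below.

{\bf Step 1.} For $h>0$ let $\mathcal U_h=\{h/4<W<4h\}$. We construct a bounded function on $\mathcal U_h$ with large Hessian. Put
$$\varrho=2+h^{-b}x,\qquad\tilde r=h^{-1/10}r.$$
On $\mathcal U_h$ we have $x>-(4h)^b$, so $\varrho\geq1/2$. We also have $q^{10}<4h$ and $x_+^Aq^5<4h$. Since $Ab=1/2$, these give $q\leq Ch^{1/10}\varrho^{-A/5}$. As $|r|\leq Cq$ and $A\geq10$, we obtain
\begin{equation}\label{narrow}
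|\tilde r|\leq C\varrho^{-2}\qquad\text{on }\mathcal U_h.
\end{equation}
Define a function $P_h$ and a quadratic form $\mathcal G_h$ by
\begin{align*}
P_h&=C_2\varrho^{-1}+\varrho^3\tilde r^2+h^{-9/5}y^2+h^{-2e}|w|^2,\\
\mathcal G_h&=h^{-2b}\varrho^{-3}\dot x^2+h^{-1/5}\varrho^3\dot r^2+h^{-9/5}\dot y^2+h^{-2e}|\dot w|^2.
\end{align*}
The second derivative of $\varrho^{-1}$ is $2\varrho^{-3}\dot\varrho^2$. That of $\varrho^3\tilde r^2$ is
$$2\varrho^3\dot{\tilde r}^2+12\varrho^2\tilde r\,\dot\varrho\,\dot{\tilde r}+6\varrho\tilde r^2\dot\varrho^2\geq\varrho^3\dot{\tilde r}^2-30\varrho\tilde r^2\dot\varrho^2\geq\varrho^3\dot{\tilde r}^2-C\varrho^{-3}\dot\varrho^2,$$
by \eqref{narrow}. We fix $C_2$ large and use \eqref{narrow} again to get
\begin{equation}\label{Ph}
0\leq P_h\leq C,\qquad\dot P_h^2\leq C\mathcal G_h,\qquad\ddot P_h\geq\mathcal G_h\qquad\text{on }\mathcal U_h.
\end{equation}

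{\bf Step 2.} Let $\chi\in C_c^\infty((1/4,4))$ satisfy $0\leq\chi\leq1$ and $\chi=1$ on $[1/2,2]$. For small $\eps>0$ put
$$v=W+\eps\sum_{h\in2^{\mathbb Z}}T_h,\qquad T_h=h\,\chi^2(W/h)\,P_h.$$
At each point at most four terms of the sum are nonzero, so $W\leq v\leq CW$. On $D$,
$$\ddot T_h=h\chi^2\ddot P_h+4\chi\chi'\dot W\dot P_h+(\chi^2)''P_h\frac{\dot W^2}h+(\chi^2)'P_h\ddot W.$$
By \eqref{Ph} and the Cauchy-Schwarz inequality, the sum of the first three terms is at least $\frac12h\chi^2\mathcal G_h-C\dot W^2/W$. Hence
$$\ddot v\geq(1+\eps\vartheta)\ddot W-C\eps\frac{\dot W^2}W+\frac\eps2\sum_hh\,\chi^2(W/h)\,\mathcal G_h,\qquad|\vartheta|\leq C.$$
We fix $\eps$ small and apply Lemma \ref{lem-W}. At a point of $D\cap\{|z|<1\}$, choose $h\in2^{\mathbb Z}$ with $h/2\leq W\leq2h$. Then
\begin{equation}\label{vdd}
\ddot v\geq\frac\eps2\,h\,\mathcal G_h-Cq\dot\sigma^2.
\end{equation}

It remains to control the term $\dot rE$ in \eqref{Phi}. On $\mathcal U_h$ we have $|y|\leq Ch^{9/10}$ and $|w|\leq Ch^e$, so
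$$|\dot rE|\leq C|\dot r|\big(|x||\dot y|+|y||\dot x|+|w||\dot w|\big)\leq C\big(|x|+h^b+h^{2e-9/10}\big)\,h\,\mathcal G_h.$$
The last factor in parentheses tends to $0$ as $z\to0$, and so does $q$. By \eqref{Phi} and \eqref{vdd}, at the points of $D$ near the origin,
\begin{equation}\label{final}
\ddot\Phi+\ddot v\geq\dot\sigma^2+\frac\eps4\,h\,\mathcal G_h.
\end{equation}
The map $\dot z\mapsto(\dot x,\dot y,\dot r,\dot\sigma,\dot w)$ has determinant one. In the determinant of the right-hand side of \eqref{final} the powers of $\varrho$ cancel, and by \eqref{sum} so do the powers of $h$. This determinant is therefore $(\eps/4)^{m-1}$.

{\bf Step 3.} A generic horizontal line lies in $\{W>0\}$, where $v$ is $C^1$, and it leaves $D$ at no more than two points. By \eqref{final}, $\Phi+v$ is convex on such lines near the origin. By continuity it is $H$-convex there.

Consider finally a point with $y=0$, and vary only $y$. Then $W$ increases by $|y|^{10/9}$ and no $P_h$ decreases. If $\eps$ is small, $v$ increases by at least $\frac12|y|^{10/9}$. Hence no $C^2$ function touches $\Phi+v$ from above at this point. The same holds where $w=0$, because $1/e<2$. Together with \eqref{final}, this shows that $\Phi+v$ is a subsolution. \hfill$\square$\\

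{\it Proof of Theorem \ref{thm-flat}.} We apply Proposition \ref{criterion} with $V=\Phi+v$. Condition (i) follows from Proposition \ref{prop-flat}.

To define $N$, take $\theta=(x,y,r,\sigma,w)$ with the exponents $a_i$ equal to $(b,\frac9{10},\frac1{10},\frac12,e)$. Then \eqref{balance} is equivalent to \eqref{sum}, and $\min a_i=b$. Let the list $f_j$ contain the same functions, with the weights $(b,\frac9{10},\frac1{10},\frac15,e)$.

The inequalities \eqref{weights} are clear for the linear functions $x,y,r,w$. For $h=N\leq1$ we also have
$$\dot\sigma^2\leq h\Q_h\leq h^{2/5}\Q_h,\qquad\ddot\sigma=2\dot r^2\leq2h^{1/5}\Q_h,$$
$$|\dot rE|\leq C\big(h^{1+b}+h^{1/10+2e}\big)\Q_h\leq Ch\Q_h.$$
By \eqref{Phi}, all of \eqref{weights} holds. On the axis, $\Phi=0$ and $N=O(|x|^{1/b})$. So Lemma \ref{lem-gauge} gives (iii).

Since $q\leq C(|r|+|\sigma|^{1/2})\leq CN^{1/10}$ and $|x|^A\leq N^{1/2}$, we have $v\leq CW\leq CN$. Near the origin, $|\Phi|+W\leq C(|\xi_\perp|+x_-^2)$. Thus (ii) holds.

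The solution given by Proposition \ref{criterion} is affine on the segment from $0\in\Omega$ to $\delta X\in\partial\Omega$. \hfill$\square$

\section{Appendix}

The following lemma is a homogeneous form of the fact that points are polar for the heat operator.

\begin{lemma}\label{lem-heat}
There is a smooth positive function $q$ on $\R^2\setminus\{0\}$ such that $q(\mu r,\mu^2\sigma)=\mu q(r,\sigma)$ for $\mu>0$ and $(\partial_r^2+2\partial_\sigma)\log q>0$.
\end{lemma}

{\it Proof.} Let $g(r,\sigma)=(r^4+\sigma^2)^{-5/8}$ and
$$\Pi(r,\sigma)=\int_0^\infty\int_\R\frac{\exp(-\eta^2/4\tau)}{\sqrt{4\pi\tau}}\,g(r+\eta,\sigma+2\tau)\,d\eta\,d\tau.$$
The parabolic dilations of $\R^2$ have homogeneous dimension $3$. The heat kernel and $g$ are smooth away from the origin, and they are homogeneous of degrees $-1$ and $-5/2$. Both are therefore locally integrable, and the integral converges at infinity because $1+5/2>3$. Hence $\Pi$ is finite, positive and smooth away from the origin, and it is homogeneous of degree $-1/2$. It satisfies $\Pi_{rr}+2\Pi_\sigma=-g$. For $q=\Pi^{-2}$ we obtain
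$$(\partial_r^2+2\partial_\sigma)\log q=\frac{2g}\Pi+\frac{2\Pi_r^2}{\Pi^2}>0,$$
which concludes the proof. \hfill$\square$

\end{document}
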